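# Long-range correlations of locally driven exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the simple exclusion process on $\mathbb Z^d$, $d\ge2$, with jump rates that are modified on finitely many bonds, and we determine its stationary two-point function far from these bonds. To leading order it is the potential of a dipole in dimension $2d$, whose moment is an explicit expression in the mean current generated by the drive.

For a single driven bond, Sadhu, Majumdar and Mukamel predicted the faster decay of a quadrupole at all densities. We show that this fails for every non-zero drive at low and at high density, and for every density in $(0,1)\setminus\{1/2\}$ at weak drive. The proof rests on bounds for the first two discrete derivatives of the semigroup, and it also gives an exact fluctuation–response relation for the non-reversible steady state.

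## 1 Introduction

The locally driven exclusion process is the Markov process on $\{0,1\}^{\mathbb Z^d}$, $d\ge 2$, with generator
$$
LF(\eta)=\sum_{x}\sum_{y\sim x} r(x,y)\,\eta_x(1-\eta_y)\,[F(\eta^{xy})-F(\eta)].
$$
Here $\eta^{xy}$ is $\eta$ with the values at the neighbours $x,y$ exchanged. The rates $r(x,y)\ge0$ equal $1$ outside a finite set $E$ of edges. We set $c(e)=r(x,y)\wedge r(y,x)$ for $e=\{x,y\}$, and we assume that the edges with $c(e)>0$ connect $\mathbb Z^d$. There is no smallness assumption.

We use the following graphical construction. Every edge $e$ carries a Poisson clock of rate $c(e)$, at which its two values are *swapped*. If $r(x,y)>r(y,x)$, a further clock of rate $r(x,y)-r(y,x)$ triggers a *push*, which exchanges the two values provided that the one at $x$ is the larger.

Orient each edge $e$ from $e^-$ to $e^+$. The excess current over $e\in E$, relative to the symmetric process, is
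$$
J_e=(r(e^-,e^+)-1)\,\eta_{e^-}(1-\eta_{e^+})-(r(e^+,e^-)-1)\,\eta_{e^+}(1-\eta_{e^-}).
$$
Let $P_t$ be the semigroup and $\pi_\rho$ the Bernoulli measure of density $\rho$. We will see that $\pi_\rho P_t$ converges to a stationary measure $\nu_\rho$, which is differentiable in $\rho$. It is also the thermodynamic limit of the steady states on tori (Remark 3.2).

Sadhu, Majumdar and Mukamel [SMM11] observed that the stationary density profile is the potential of an electric dipole. In our notation its moment is
$$
j(\rho)=\sum_{e\in E}\nu_\rho(J_e)\,(e^+-e^-)\in\mathbb R^d .
$$
In [SMM14] they considered the correlations created by one driven bond and arrived at the law
$$
\operatorname{Cov}_{\nu_\rho}(\eta_x,\eta_y)\sim(|x|^2+|y|^2)^{-d},\qquad |x|,\ |y|,\ |x-y|\gg1, \tag{1.1}
$$
the potential of a quadrupole in dimension $2d$. They derived it at $\rho=1/2$, and at other densities to leading order in the drive. Its validity in general was argued numerically.

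There are two obstacles to deciding (1.1):

1. The drive destroys self-duality, so the equation for the two-point function involves three-point functions.
2. The measure $\nu_\rho$ is in general neither explicit nor reversible, so the usual functional inequalities are not at hand.

We deal with both by following discrepancies through the graphical construction. Write $\chi=\chi(\rho)=\rho(1-\rho)$ and
$$
A(\rho)=\chi j'-\chi' j=\chi^2\,(j/\chi)' .
$$

**Theorem 1.1.** *There is $\gamma>0$ with the following property. Let $\delta>0$, let $x\ne y$, put $R=(|x|^2+|y|^2)^{1/2}$, and assume that $|x|,|y|\ge\delta R$. Then, uniformly in $\rho$,*
$$
\operatorname{Cov}_{\nu_\rho}(\eta_x,\eta_y)=\frac{(d-1)!}{2\pi^d}\,\frac{A(\rho)\cdot(x+y)}{R^{2d}}+O_\delta\Big(R^{1-2d}\big(R^{-\gamma}+|x-y|^{-d}\big)\Big).
$$

The main step is the following sum rule.

**Theorem 1.2.** *There is $\gamma>0$ such that, for every local function $f$, one has $|\operatorname{Cov}_{\nu_\rho}(f,\eta_y)|\le C_f(1+|y|)^{-d-\gamma}$ uniformly in $\rho$, and*
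$$
\sum_{y}\operatorname{Cov}_{\nu_\rho}(f,\eta_y)=\chi(\rho)\,\partial_\rho\nu_\rho(f).
$$

By Theorem 1.1, the law (1.1) requires $A(\rho)=0$. Our last result shows that this condition fails.

**Theorem 1.3.** *Let $\mathbf e$ be the first unit vector, let $r(0,\mathbf e)=\alpha$ and $r(\mathbf e,0)=\beta$, and let all other rates equal $1$. Identify $A(\rho)$ with its component along $\mathbf e$. Then $A(1-\rho)=-A(\rho)$, and there are constants $\mu(\alpha,\beta)>0$ such that the following hold.*

*(i) If $\alpha\neq\beta$ then, as $\rho\to0$,*
$$
A(\rho)=\mu(\alpha,\beta)\,\tilde\varepsilon^{\,3}\rho^2+o(\rho^2),\qquad \tilde\varepsilon=\frac{\alpha-\beta}{1+(\alpha+\beta-2)/(2d)} .
$$

*(ii) If $\alpha=1+\varepsilon$ and $\beta=1$ then, as $\varepsilon\to0$ and uniformly in $\rho$,*
$$
A(\rho)=\mu(1,1)\,\varepsilon^3\rho^2(1-\rho)^2(1-2\rho)+O(\varepsilon^4).
$$

**Remark 1.4.** In both regimes the correlations are of order $R^{1-2d}$ rather than $R^{-2d}$. The dipole vanishes at $\rho=1/2$, and elsewhere it first appears at third order in the drive. It is therefore invisible in the two cases treated analytically in [SMM14]. We do not determine the leading term at $\rho=1/2$, and we do not exclude further zeros of $A$ at strong drive and intermediate density.

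**Remark 1.5.** Long-range correlations are expected for most conservative dynamics without detailed balance [GLMS90]. For local drives, the closest rigorous works known to us are [Jun03] and [RS24]. Jung studies the invariant measures of finite perturbations of transient symmetric kernels, and classifies them when a single rate is changed. Redig and Saada obtain long-range correlations for exclusion with a source, where duality is available. The one-dimensional ring with a battery is analysed in [BDL10].

### 1.1 Notations

Let $\Lambda$ be the set of endpoints of edges in $E$, and let $\langle x\rangle=1+|x|$. Constants in $\lesssim$ may depend on $d$, on the rates and on a fixed local function $f$, but not on $\rho$. A quantity is *negligible* if it decays faster than any power of the large parameter under consideration. We often write $\nu$ for $\nu_\rho$. Variances and covariances refer to $\nu$ unless indicated otherwise.

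For $\psi:\mathbb Z^d\to\mathbb R$ put $\nabla_e\psi=\psi(e^+)-\psi(e^-)$ and $Y(\psi)=\sum_x\psi(x)\eta_x$. For a function $F$ of the configuration put
$$
\partial_xF=F|_{\eta_x=1}-F|_{\eta_x=0},\qquad D_eF=F|_{(\eta_{e^-},\eta_{e^+})=(0,1)}-F|_{(\eta_{e^-},\eta_{e^+})=(1,0)},
$$
as well as $\delta_x(F)=\|\partial_xF\|_\infty$ and $D(F)=\max_{e\in E}\|D_eF\|_\infty$.

Let $L^0$ and $P^0_t$ refer to the symmetric process, and let $\lambda_e(\eta)$ be the rate of a particle jump across $e$. Then
$$
L=L^0+\sum_{e\in E}J_eD_e,\qquad \Gamma(F,G):=L(FG)-FLG-GLF=\sum_e\lambda_e\,D_eF\,D_eG .
$$

Let $p_t$ be the kernel of $e^{t\Delta}$, where $\Delta$ is the discrete Laplacian, and let $p^x_t=p_t(\cdot-x)$. We use the standard bounds
$$
|\nabla^kp_t(x)|\lesssim\langle t\rangle^{-(d+k)/2}e^{-|x|/\sqrt{\langle t\rangle}}, \tag{1.2}
$$
which imply
$$
\int_0^\infty|\nabla^kp_s^x(z)|\,|\nabla^lp^y_s(z)|\,ds\lesssim(\langle x-z\rangle+\langle y-z\rangle)^{2-2d-k-l}. \tag{1.3}
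$$
Finally, Duhamel's formula gives
$$
P_tY(\psi)=Y(p_t*\psi)+\sum_{e\in E}\int_0^t\nabla_e(p_s*\psi)\,P_{t-s}J_e\,ds. \tag{1.4}
$$

## 2 A priori bounds on the semigroup

In this section we fix a local function $f$ and bound the derivatives of $F_t=P_tf$, uniformly in the configuration. We first represent them by marked particles, then estimate the motion of these particles, and finally improve the resulting bound on the driven edges.

### 2.1 Marks and tracers

Swaps and pushes make sense on $\{0,*,1\}^{\mathbb Z^d}$ with the order $0<*<1$. We call the symbols $*$ *marks*; they are second class particles. If $\zeta$ has marks on a finite set $S$, put $\hat F(\zeta)=(\prod_{x\in S}\partial_x)F(\zeta)$.

For a swap or a push $T$ one has $\widehat{F\circ T}=\hat F\circ T$, except when $T$ is a push on an edge $e$ whose endpoints are both marked. If these are the only two marks, the two sides differ by $\pm D_eF$. In particular,
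$$
\partial_xP_tF(\eta)=\mathbb E\,[\partial_{X_t}F(\eta_t)], \tag{2.1}
$$
where $X_t$ is a mark started at $x$ and $\eta_t$ is obtained by replacing it with $0$.

The same commutation rule and Gronwall's lemma show that $P_t$ preserves the class of continuous functions whose derivatives of each fixed order have summable sup norms. All functions below are in this class, which justifies differentiating in time.

A *tracer* follows the content of one site, whatever its value, through the exchanges. At each moment its jump rates are those of an operator
$$
\mathcal H\varphi(x)=\sum_{z\sim x}\lambda(x,z)(\varphi(z)-\varphi(x)),\qquad r(x,z)\wedge r(z,x)\le\lambda(x,z)\le r(x,z)\vee r(z,x).
$$
We call such operators *admissible*. The actual rates depend on the configuration, so we construct a supersolution for all of them at once.

**Lemma 2.1.** *For every $y$ there is $Q^y_t(x)\ge0$ such that $Q_0^y\ge\mathbf 1_y$ and $\partial_tQ^y\ge\mathcal HQ^y$ for every admissible $\mathcal H$. Moreover, uniformly in $y$,*
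$$
\|Q_t^y\|_\infty\lesssim\langle t\rangle^{-d/2},\qquad\|Q^y_t\|_1\lesssim1 . \tag{2.2}
$$

*Proof.* Let $a(x)=\int_0^\infty(p_s(0)-p_s(x))\,ds$. Then $\Delta a=\mathbf 1_0$, and $a(x)$ tends from below to $a_\infty=\int_0^\infty p_s(0)\,ds\in(0,\infty]$ as $|x|\to\infty$. Choose $M<a_\infty$ such that the finite set $B=\{a<M\}$ contains $\Lambda\cup\{0\}$. The function $W=-(a\vee M)$ is constant on $B$, so that $\mathcal HW=\Delta W\le0$. The inequality is strict on the outer boundary of $B$.

Let $k(x)$ be the distance from $x$ to $B^c$ along edges with $c(e)>0$. For small $\theta>0$, the function $1-\theta^k$ vanishes off $B$ and satisfies, on $B$,
$$
\mathcal H(1-\theta^k)\le\theta^k(C-c\,\theta^{-1})<0 .
$$
Adding a small multiple of it to $W$ gives a function $w$ with $\mathcal Hw\le-c\mathbf 1_B$ for all admissible $\mathcal H$. The function $v=w+a$ is supported in $B$, where $v\ge a-M$.

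For large $T_0$, set $h(t)=(T_0+|y|^2+|t|)^{-(d+1)/2}$ for $t\in\mathbb R$, and
$$
V_t(x)=\int_0^\infty p_s(x)h(t-s)\,ds+h(t)v(x),\qquad t\ge0 .
$$
A direct computation gives
$$
(\partial_t-\mathcal H)V=-h\,\mathcal Hw+h'v-(\mathcal H-\Delta)\mathcal E,\qquad
\mathcal E_t(x)=\int_0^\infty(p_s(x)-p_s(0))(h(t-s)-h(t))\,ds .
$$
For $x\in B$, symmetry and (1.2) give $|p_s(x)-p_s(0)|\lesssim\langle s\rangle^{-d/2-1}$. Splitting the integral at $s=(T_0+|y|^2+t)/2$, we get $|\mathcal E_t(x)|+|h'(t)|\lesssim T_0^{-1/2}h(t)$. Hence $(\partial_t-\mathcal H)V\ge\frac c2h\mathbf 1_B$ once $T_0$ is large.

We can also arrange $V\ge0$. This is clear off $B$, while on $B$,
$$
V_t(x)/h(t)\ge(1-o(1))\int_0^{\sqrt{T_0}}p_s(x)\,ds+a(x)-M\longrightarrow a_\infty-M>0\qquad(T_0\to\infty).
$$

Fix such a $T_0$. By (1.2), $|(\mathcal H-\Delta)p^y_t|\lesssim h(t)\mathbf 1_B$, so $Q^y=p^y+KV$ is a supersolution for large $K$. The bounds (2.2) follow from $\|h\|_{L^1}\lesssim1$, splitting the integral at $s=t/2$ for the first one. ∎

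Write $Q^S=\sum_{y\in S}Q^y$. The next proof uses that two stirred particles interact only through a product of gradients at contact. This is the computation behind Liggett's comparison inequality [Lig85, Sec. VIII.1], and it is developed in martingale form in [EH21].

**Lemma 2.2.** *Uniformly in the initial configuration, tracers $X^i$ started at distinct sites $x_i$ satisfy*
$$
\mathbb P(X^1_t,\dots,X^k_t\in S)\le\prod_iQ^S_t(x_i). \tag{2.3}
$$
*A single tracer started at $x$ satisfies*
$$
\mathbb P\Big(\sup_{s\le t}|X_s-x|\ge\ell\Big)\lesssim e^{-c\ell/\sqrt{\langle t\rangle}},\qquad
\|\mathbb P(X_t=\cdot)-p^x_t\|_1\lesssim\langle t\rangle^{-1/2}\log(2+t). \tag{2.4}
$$

*Proof.* We claim that $\prod_iQ^S_{t-s}(X^i_s)$ is a supermartingale. An edge $e$ joining two tracers does not contribute to its drift. Letting each of the two cross $e$ independently at rate $c(e)$ would add $c(e)(\nabla_eQ^S)^2$ times the remaining factors, which is non-negative. After this addition every factor is acted on by an admissible operator. The claim follows from Lemma 2.1, and it gives (2.3).

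The jumps made from sites outside $\Lambda$ form a simple random walk run for a time at most $t$. If $\ell$ is large and the tracer travels a distance $\ell$, then this walk moves by at least $\ell/3$, either before the first visit to $\Lambda$ or after the latest one. This proves the first bound in (2.4). By Duhamel's formula, the second quantity is at most $C\int_0^t\langle t-s\rangle^{-1/2}\,\mathbb P(X_s\in\Lambda)\,ds$, and (2.3) concludes the proof. ∎

We record three consequences. By (2.1), for any $G$,
$$
\delta_x(P_tG)\lesssim\|\delta(G)\|_\infty\wedge\langle t\rangle^{-d/2}\|\delta(G)\|_1 . \tag{2.5}
$$
Next, let $Q=Q^{\Lambda\cup\operatorname{supp}f}$. Then (2.1) and Duhamel's formula for two marks give
$$
\delta_x(F_t)\lesssim Q_t(x),\qquad
\|\partial_x\partial_wF_t\|_\infty\lesssim Q_t(x)Q_t(w)+\int_0^tQ_s(x)Q_s(w)D(F_{t-s})\,ds . \tag{2.6}
$$
Finally, summing (2.3) over all choices of $k$ initial particles gives, uniformly in $t$ and in sets $S$ of size $k$,
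$$
\pi_\rho P_t\Big(\prod_{x\in S}\eta_x\Big)\le C_k\,\rho^k . \tag{2.7}
$$

### 2.2 An improved bound on the driven edges

By (2.6) we have $D(F_t)\lesssim\langle t\rangle^{-d/2}$, which is not integrable for $d=2$. However, $D_eF_t$ is the effect of two discrepancies of opposite signs, and these partly cancel.

**Proposition 2.3.** *One has $D(F_t)\lesssim\langle t\rangle^{-d/2-1/8}$.*

*Proof.* **Step 1.** Let $t$ be large, let $|x|,|x'|\le2t^{1/8}$, and let $\eta_x=\eta_{x'}=0$. We claim that
$$
|\partial_xF_t(\eta)-\partial_{x'}F_t(\eta)|\lesssim t^{-d/2-1/8}+\kappa_t\sup_{t/3\le s\le t}D(F_s), \tag{2.8}
$$
where $\kappa_t=t^{-1/4}$ for $d\ge3$ and $\kappa_t=\log\log t$ for $d=2$.

Put $\tau=\sqrt t$, $\ell=\sqrt\tau\log^2\tau$ and $u(z,\eta)=\partial_zF_{t-\tau}(\eta)$. By (2.1), $\partial_xF_t(\eta)=\mathbb E\,u(X_\tau,\eta_\tau)$. Let $B_\ell$ be the ball of radius $\ell$ around the origin. Construct the mark $\tilde X$ using only the clocks on edges inside $B_\ell$, and construct $\tilde\eta$ from $\eta$ using only the other clocks. Then $\tilde X$ and $\tilde\eta$ are independent. Outside an event of negligible probability, the following hold.

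* One has $\eta_\tau=\tilde\eta_\tau$ outside $B_{2\ell}$. Indeed, the bound (2.4) also applies to paths that follow the swaps backwards in time, so none of those started outside $B_{2\ell}$ reaches $B_\ell$.
* One has $X_\tau=\tilde X_\tau$. Indeed, $X$ stays in $B_{\ell/2}$, and so do all backward swap paths started in $\Lambda$ at a push time. By induction over the pushes, the two constructions then agree on $\Lambda$ at every push, and the marks move together.

Consequently, with $\bar u(z)=\mathbb E\,u(z,\tilde\eta_\tau)$ and up to a negligible error,
$$
\Big|\partial_xF_t(\eta)-\sum_z\mathbb P(X_\tau=z)\,\bar u(z)\Big|\le\mathbb E\sum_{w\in B_{2\ell}}\|\partial_w\partial_{X_\tau}F_{t-\tau}\|_\infty . \tag{2.9}
$$
The function $\bar u$ is the same for $x$ and $x'$, and $|\bar u|\lesssim t^{-d/2}$. By (2.4), the two laws of $X_\tau$ differ by $O(\tau^{-1/4})$ in $\ell^1$. This accounts for the first term in (2.8).

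By (2.2) and (2.3), $\mathbb E\,Q_s(X_\tau)\lesssim(\tau+s)^{-d/2}$. Hence (2.6) bounds the right side of (2.9) by a multiple of
$$
\ell^dt^{-d}+\int_0^{t-\tau}(\tau+s)^{-d/2}\big(1\wedge\ell^ds^{-d/2}\big)D(F_{t-\tau-s})\,ds .
$$
The range $s\le t/2$ gives the second term in (2.8). What remains is $O(\ell^dt^{-d}\log t)=O(t^{-d/2-1/8})$.

**Step 2.** Let $d=2$. Couple the two configurations appearing in $D_eF_t$ through common clocks, except that independent clocks are used on an edge joining the two discrepancies $X$ and $X'$. The set $\{X,X'\}$ then evolves as a pair of marks, killed when the configurations coalesce. We claim that it survives up to time $s$ with probability $O(1/\log s)$.

Give $a(X-X')$ the value $0$ after coalescence, with $a$ as in Lemma 2.1. Its drift vanishes unless one mark is in $\Lambda$, and then it is $O(\langle X-X'\rangle^{-1})$. By (2.3), each mark is in $\Lambda$ with probability $O(s^{-1})$, and any given pair of sites is occupied by the marks with probability $O(s^{-2})$. Distinguishing whether $|X-X'|$ exceeds $s^{1/4}$, we find that the mean drift is $O(s^{-5/4})$. Therefore $\mathbb E\,a(X_s-X_s')\lesssim1$.

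The pair bound and (2.4) also show that survival with $|X_s-X'_s|\le s^{1/4}$ has probability $O(s^{-1/3})$. Since $a$ grows logarithmically, the claim follows.

**Step 3.** For $d\ge3$, apply (2.8) to the endpoints of $e\in E$. For $d=2$, first run the coupling of Step 2 for a time $t^{1/8}$, and then apply (2.8) on the survival event. Since $\log\log t/\log t\to0$, in both cases
$$
D(F_t)\le Ct^{-d/2-1/8}+o(1)\sup_{t/4\le s\le t}D(F_s).
$$
Thus $D^*(T)=\sup_{t\le T}\langle t\rangle^{d/2+1/8}D(F_t)$ satisfies $D^*(T)\le C+\frac12D^*(T)$, and is bounded. ∎

## 3 The stationary measure

We now construct $\nu_\rho$ and show that, at large times, $F_t$ is close to a linear function of the configuration.

**Proposition 3.1.** *The weak limit $\nu_\rho=\lim_t\pi_\rho P_t$ exists and is stationary. For local $f$, the map $\rho\mapsto\nu_\rho(f)$ has a Lipschitz derivative, and*
$$
\partial_\rho\nu_\rho(f)=\lim_{t\to\infty}\sum_xU_t(x),\qquad U_t(x):=\nu_\rho(\partial_xF_t). \tag{3.1}
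$$

*Proof.* Since $\pi_\rho$ is invariant for $L^0$, we have $|\partial_t\pi_\rho(F_t)|\lesssim D(F_t)$, which is integrable. So the limit exists uniformly in $\rho$, and it is stationary by the Feller property.

Let $\Sigma F=\sum_x\partial_xF$. This operator commutes with swaps. For a push $T$ on $e$,
$$
\Sigma(F\circ T)-(\Sigma F)\circ T=\pm(1-\eta_{e^-}-\eta_{e^+})D_eF .
$$
Proposition 2.3 therefore gives $\|\Sigma F_{t+s}-P_s\Sigma F_t\|_\infty\lesssim t^{-1/8}$. As $\partial_\rho\pi_\rho(F)=\pi_\rho(\Sigma F)$, we obtain
$$
\limsup_{s\to\infty}\big|\partial_\rho\pi_\rho(F_s)-\nu_\rho(\Sigma F_t)\big|\lesssim t^{-1/8}.
$$
Hence $\partial_\rho\pi_\rho(F_t)$ and $\nu_\rho(\Sigma F_t)$ have a common limit. By (2.6), the first two derivatives of $\pi_\rho(F_t)$ in $\rho$ are bounded uniformly in $t$. The remaining claims follow. ∎

Write $j_e=\nu(J_e)$, $\varrho(x)=\nu(\eta_x)$ and $m=\varrho-\rho$. By (1.4),
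$$
m(x)=\sum_{e\in E}j_e\int_0^\infty\nabla_ep^x_s\,ds,\qquad|\nabla^km(x)|\lesssim\langle x\rangle^{1-d-k}. \tag{3.2}
$$

**Remark 3.2.** Let $\nu^N$ be stationary on the torus of side $N$, with a fixed density $\rho_N\to\rho$. Then $\nu^N\to\nu_\rho$.

To see this, let $Z_s=Y(p_s^x)-\rho_N$, using the heat kernel of the torus. Stationarity gives
$$
-\partial_s\nu^N(Z_s^2)=\sum_e\nu^N(\lambda_e)(\nabla_ep^x_s)^2+2\sum_{e\in E}\nabla_ep^x_s\;\nu^N(J_eZ_s).
$$
Since $Z_\infty=0$, we get $\nu^N(Z_s^2)\lesssim s^{-1/2}$ uniformly in $N$. Thus any limit point $\bar\nu$ is stationary and satisfies $Y(p^x_s)\to\rho$ in $L^2(\bar\nu)$ for every $x$. This condition implies $\bar\nu P^0_s\to\pi_\rho$, see [Lig85, Sec. VIII.1]. By Duhamel's formula and Proposition 2.3, $\|F_{t+s}-P^0_sF_t\|_\infty\lesssim t^{-1/8}$. Letting $s\to\infty$ and then $t\to\infty$ gives $\bar\nu(f)=\nu_\rho(f)$.

The next lemma replaces the Poincaré inequality. Its proof is a semigroup interpolation in the manner of [BE85]. Set
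$$
\mathcal N(G)=\sum_x(\partial_xG)^2,\qquad\Theta(G)=D(G)\max_{x\in\Lambda}\delta_x(G).
$$

**Lemma 3.3.** *One has*
$$
\operatorname{Var}(G)\le\nu(\mathcal N(G))+C\int_0^\infty\Theta(P_sG)\,ds\ \lesssim\ \|\delta(G)\|_\infty\|\delta(G)\|_1 . \tag{3.3}
$$

*Proof.* For a swap or a push $T$ on the edge $e$,
$$
\mathcal N(F\circ T)-\mathcal N(F)-2\sum_x\partial_xF\,\partial_x(F\circ T-F)=\mathcal N(F\circ T-F)\ge0 .
$$
For a swap, $\mathcal N(F\circ T)=\mathcal N(F)\circ T$ and the right side is at least $2(D_eF)^2$. For a push, only the two derivatives at the endpoints of $e$ contribute to $\mathcal N(F\circ T)-\mathcal N(F)\circ T$. This difference is quadratic in these derivatives and vanishes when $D_eF=0$, so it is $O(\Theta(F))$. Summing over the clocks, and using $D(F)^2\le2\Theta(F)$, we obtain
$$
L\mathcal N(F)-2\sum_x\partial_xF\,\partial_xLF\ge\Gamma(F,F)-C\Theta(F).
$$
Let $\nu_t=\pi_\rho P_t$. Differentiating $s\mapsto\nu_{t-s}(\mathcal N(P_sG))$ gives
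$$
\pi_\rho(\mathcal N(P_tG))+\int_0^t\nu_{t-s}(\Gamma(P_sG,P_sG))\,ds\le\nu_t(\mathcal N(G))+C\int_0^t\Theta(P_sG)\,ds .
$$
By the Efron–Stein inequality the first term is at least $\operatorname{Var}_{\pi_\rho}(P_tG)$, so the left side is at least $\operatorname{Var}_{\nu_t}(G)$. Letting $t\to\infty$ proves the first bound. The second follows from (2.5) and $\int_0^\infty(u\wedge v/s)^2\,ds=2uv$. ∎

We apply the lemma twice, as in a second order Poincaré inequality [Cha09]. A linearisation of this kind was obtained for reversible zero-range dynamics in [JLQY99].

**Proposition 3.4.** *For $t\ge1$ one has $\operatorname{Var}(F_t)\lesssim t^{-d/2}$ and $\operatorname{Var}(F_t-Y(U_t))\lesssim t^{-d/2-1/8}$.*

*Proof.* The first bound follows from (2.6) and (3.3). Let $H(x,w)=\|\partial_x\partial_wF_t\|_\infty$. By (2.6) and Proposition 2.3, both $\sup_x\sum_wH$ and $\sum_x\sup_wH$ are $O(t^{-d/2})$. Hence $G=F_t-Y(U_t)$ satisfies, by (3.3),
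$$
\nu(\mathcal N(G))=\sum_x\operatorname{Var}(\partial_xF_t)\lesssim t^{-d}.
$$

Next, (2.5) gives $\delta_x(P_sG)\lesssim t^{-d/2}$, and Proposition 2.3 gives $\int_0^\infty D(F_{t+s})\,ds\lesssim t^{-1/8}$. By (1.4) and Proposition 2.3 applied to the functions $J_e$,
$$
\int_0^\infty D(P_sY(U_t))\,ds\lesssim\int_0^\infty\|\nabla p_s*U_t\|_\infty\,ds\lesssim\int_0^\infty\langle s\rangle^{-1/2}(t+s)^{-d/2}\,ds\lesssim t^{-1/2}.
$$
So $\int_0^\infty\Theta(P_sG)\,ds\lesssim t^{-d/2-1/8}$, and the first bound in (3.3) concludes the proof. ∎

## 4 Proof of Theorems 1.1 and 1.2

We proceed in three steps. We first express the two-point function through $g_e(y)=\operatorname{Cov}(J_e,\eta_y)$. We then feed a rough bound on $g_e$ into this formula to obtain Theorem 1.2. Finally, we insert the sum rule and read off the leading term.

### 4.1 The equation for the covariance

Let $\sigma(x)=\chi(\varrho(x))$ and $C(x,y)=\operatorname{Cov}(\eta_x,\eta_y)-\sigma(x)\mathbf 1_{x=y}$. With $d_e=\mathbf 1_{e^+}-\mathbf 1_{e^-}$, the identities $\nu(L\eta_x)=\nu(L(\eta_x\eta_y))=0$ give
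$$
-(\Delta_x+\Delta_y)C=\sum_{e\in E}(d_e\otimes g_e+g_e\otimes d_e)+\operatorname{diag}(\Delta\sigma)+\sum_eb_e\,d_e\otimes d_e ,
$$
where $b_e=\nu(\lambda_e)-\sigma(e^-)-\sigma(e^+)$. Writing $C_e=C(e^-,e^+)$, we have $b_e=(\nabla_em)^2-2C_e$ for $e\notin E$. Hence, for all edges,
$$
b_e=-2C_e+O(\langle e\rangle^{-2d}). \tag{4.1}
$$
Moreover $\sigma=\chi+\chi'm-m^2$ and $-\Delta m=\sum_{e\in E}j_ed_e$.

Test the equation against $p^x_s\otimes p_s^y$ and integrate over $s$. The boundary term at infinity vanishes by (3.3). We get $C(x,y)=\mathrm I+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
$$
\begin{aligned}
\mathrm I&=\sum_{e\in E}\int_0^\infty\big[\nabla_ep^x_s\,(p_s*g_e)(y)+\nabla_ep^y_s\,(p_s*g_e)(x)\big]\,ds, &
\mathrm{II}&=-\chi'\sum_{e\in E}j_e\int_0^\infty\nabla_e(p^x_sp^y_s)\,ds,\\
\mathrm{III}&=-\sum_z\Delta(m^2)(z)\int_0^\infty p^x_s(z)p^y_s(z)\,ds, &
\mathrm{IV}&=\sum_eb_e\int_0^\infty\nabla_ep^x_s\,\nabla_ep^y_s\,ds .
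\end{aligned}
$$

**Lemma 4.1.** *Suppose that, for some $\kappa\in[0,\frac12]$ and all $e\in E$,*
$$
(p_s*|g_e|)(y)\lesssim\langle s+|y|^2\rangle^{-(d-\kappa)/2}. \tag{4.2}
$$
*Then, for $|x|\le|y|$ and with $R=2+|y|$,*
$$
|C(x,y)|\lesssim\langle x\rangle^{1-d}R^{-d+\kappa},\qquad|\mathrm{III}|\lesssim R^{-2d}\log R,\qquad|\mathrm{IV}|\lesssim R^{-2d}+R^{1-2d+\kappa}\langle x-y\rangle^{-d}.
$$

*Proof.* By (1.2) and (4.2), both integrands in $\mathrm I$ are bounded by a multiple of $\langle s+|x|^2\rangle^{-(d+1)/2}R^{-d+\kappa}$. So $|\mathrm I|\lesssim\langle x\rangle^{1-d}R^{-d+\kappa}$. By (1.3), $|\mathrm{II}|\lesssim R^{1-2d}$.

For $\mathrm{III}$, write $m^2=\theta m^2+(1-\theta)m^2$, where $\theta$ is a smooth cutoff at scale $R$ that equals $1$ on $\{|z|\le R/4\}$ and $0$ off $\{|z|\le R/2\}$. In the first part we move $\Delta$ onto the kernels. By (1.3) and (3.2), this part is bounded by $R^{-2d}\sum_{|z|\le R}\langle z\rangle^{2-2d}$. The second part is bounded by $\sum_{\langle z\rangle\gtrsim R}\langle z\rangle^{-2d}\langle y-z\rangle^{2-2d}$. Both are $O(R^{-2d}\log R)$.

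For $\mathrm{IV}$, first let $\{x,y\}$ be an edge $e'$, and put
$$
K(e',e)=2\int_0^\infty|\nabla_ep^x_s\,\nabla_ep_s^y|\,ds .
$$
Since $\sum_e\int_0^\infty(\nabla_ep_s^x)^2\,ds=\frac12$, the Cauchy–Schwarz inequality gives $\sum_eK(e',e)\le1$. The inequality is strict because $|\nabla p_s^x|$ and $|\nabla p^y_s|$ are not proportional, and the sum does not depend on $e'$. Also $K(e',e)\lesssim\langle e-e'\rangle^{-2d}$.

Put $w(e)=(T+|e|)^{1-2d+\kappa}$. The edges with $|e-e'|>\delta(T+|e'|)$ contribute $O_\delta(T^{-d})\,w(e')$ to $Kw(e')$. On the remaining edges, $w(e)\le(1-\delta)^{-2d}w(e')$. Choosing $\delta$ small and then $T$ large, we get $Kw\le\theta'w$ with $\theta'<1$.

By (4.1) and the bounds on $\mathrm I$–$\mathrm{III}$,
$$
|C_{e'}|\le Cw(e')+\sum_eK(e',e)|C_e| .
$$
Since the $C_e$ are bounded, iteration gives $|C_e|\lesssim w(e)$, and hence $|b_e|\lesssim\langle e\rangle^{1-2d+\kappa}$. For general $x,y$, insert this bound and (1.3) into $\mathrm{IV}$, and split the sum at $|e|=R/2$. This gives the bound on $\mathrm{IV}$, and with it the bound on $C$. ∎

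### 4.2 Proof of Theorem 1.2

We use the identity
$$
\operatorname{Cov}(f,G)=\operatorname{Cov}(F_t,P_tG)+\int_0^t\nu(\Gamma(F_s,P_sG))\,ds . \tag{4.3}
$$

*Decay.* Take $G=\eta_y$ and $t=|y|^{2-\vartheta}$ with $\vartheta>0$ small. By (2.1) and (2.4), the derivatives of $F_s$ and $P_s\eta_y$ decay exponentially on scale $\sqrt t$ away from $0$ and $y$ respectively. The integral in (4.3) is therefore negligible. By (1.4), so is $\|P_t\eta_y-Y(p^y_t)\|_\infty$. Hence, up to a negligible error,
$$
\operatorname{Cov}(f,\eta_y)=\operatorname{Cov}(F_t,Y(p^y_t)). \tag{4.4}
$$
By Proposition 3.4 and (3.3), this is $O(t^{-d/2})$. Taking $f=J_e$ and $\vartheta$ arbitrarily small shows that (4.2) holds for every $\kappa\in(0,\frac12]$, so Lemma 4.1 applies.

Now replace $F_t$ by $Y(U_t)$ in (4.4), which costs $O(t^{-d/2-1/16})$. Since $|U_t|\lesssim Q_t$,
$$
\sum_z|U_t(z)|\,\langle z\rangle^{1-d}\lesssim t^{(1-d)/2}. \tag{4.5}
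$$
Up to negligible errors, $U_t$ and $p_t^y$ are supported within distance $|y|/4$ of $0$ and $y$. Lemma 4.1 thus yields
$$
|\operatorname{Cov}(f,\eta_y)|\lesssim t^{-d/2-1/16}+t^{(1-d)/2}|y|^{-d+\kappa}.
$$
For small $\vartheta$ and $\kappa$ this is $O(|y|^{-d-\gamma})$, with $\gamma\in(0,1)$ depending only on $d$.

*The sum.* Take $G=Y(\psi)$ with $\psi=\mathbf 1_{B_n}$, and $t=n^{2-\vartheta}$. Write $\psi_s=p_s*\psi$. For $s\le t$, the function $1-\psi_s$ is negligible on $B_{n/2}$, while the derivatives of $F_s$ have negligible total mass outside $B_{n/2}$. By (1.4) and (4.3),
$$
\operatorname{Cov}(f,Y(\psi))=\operatorname{Cov}(F_t,Y(\psi_t))+o(1).
$$
Replacing $F_t$ by $Y(U_t)$ costs $O(t^{-d/4-1/16}n^{d/2})$, which tends to $0$ for small $\vartheta$. We are left with
$$
\sum_zU_t(z)\sigma(z)\psi_t(z)+\sum_{z,w}U_t(z)C(z,w)\psi_t(w).
$$
By (3.1), (3.2) and (4.5), the first sum tends to $\chi\,\partial_\rho\nu_\rho(f)$. For $|z|\le n$, Lemma 4.1 gives $\sum_{|w|\le2n}|C(z,w)|\lesssim\langle z\rangle^{1-d}n^\kappa$. The second sum is therefore $O(t^{(1-d)/2}n^\kappa)=o(1)$. ∎

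### 4.3 Finishing the proof of Theorem 1.1

By Theorem 1.2, $|g_e(z)|\lesssim\langle z\rangle^{-d-\gamma}$ and $\sum_zg_e(z)=\chi j_e'$. Split the convolution at $|z|=\frac14\langle s+|y|^2\rangle^{1/2}$, and use the gradient bound (1.2) on the inner part. This gives
$$
(p_s*g_e)(y)=\chi j_e'\,p_s(y)+O\big(\langle s+|y|^2\rangle^{-(d+\gamma)/2}\big).
$$
The same splitting gives (4.2) with $\kappa=0$. By Lemma 4.1, the terms $\mathrm{III}$ and $\mathrm{IV}$ are within the claimed error. Since $|x|$ and $|y|$ are both of order $R$, the last display and (1.3) give
$$
\mathrm I+\mathrm{II}=\sum_{e\in E}(\chi j_e'-\chi'j_e)\int_0^\infty\nabla_e(p^x_sp^y_s)\,ds+O(R^{1-2d-\gamma}).
$$

The integral equals $\mathcal G(x-e^+,y-e^+)-\mathcal G(x-e^-,y-e^-)$, where $\mathcal G$ is the Green function of $\Delta$ on $\mathbb Z^{2d}$. By [LL10, Thm 4.3.1],
$$
\mathcal G(z)=\frac{(d-1)!}{2\pi^d}\,\frac{|z|^{2-2d}}{2d-2}+O(|z|^{-2d}).
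$$
A Taylor expansion shows that the integral is $\frac{(d-1)!}{2\pi^d}(e^+-e^-)\cdot(x+y)R^{-2d}+O(R^{-2d})$. Summing over $e\in E$ completes the proof. ∎

## 5 Proof of Theorem 1.3

Let $e_0=\{0,\mathbf e\}$, oriented from $0$ to $\mathbf e$. The reflection exchanging $0$ and $\mathbf e$, combined with the exchange of particles and holes, preserves both the dynamics and $J_{e_0}$. So $j(1-\rho)=j(\rho)$ and $A(1-\rho)=-A(\rho)$.

By (3.2), $m=j\varphi$, where $\varphi$ vanishes at infinity and $-\Delta\varphi=d_{e_0}$. In particular $\varphi(\mathbf e)=-\varphi(0)=1/(2d)$. Let $M=\nu(\eta_0\eta_{\mathbf e})-\rho^2$. Taking expectations in
$$
J_{e_0}=(\alpha-1)\eta_0-(\beta-1)\eta_{\mathbf e}-(\alpha-\beta)\eta_0\eta_{\mathbf e},
$$
we obtain
$$
j=\tilde\varepsilon\,(\chi-M),\qquad A=\tilde\varepsilon\,(\chi'M-\chi M'). \tag{5.1}
$$

### 5.1 Value of the constant

Let $L_2$ be the generator of the driven process $Z_t$ with exactly two particles, and let
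$$
G(Z)=\int_0^\infty\mathbb P_Z(Z_t=e_0)\,dt .
$$
The function $q_t=p^0_t+p^{\mathbf e}_t$ satisfies $q_t(0)=q_t(\mathbf e)$, so that $\partial_tq=\mathcal Hq$ for every admissible $\mathcal H$. The proof of (2.3) therefore gives, for all $\alpha$ and $\beta$,
$$
\mathbb P_{\{x,y\}}(Z_t=e_0)\le q_t(x)q_t(y). \tag{5.2}
$$
We define
$$
\mu(\alpha,\beta)=\frac1{4d^2}-\frac{d-1}{d^2}\,G(e_0)+\sum_{e\ne e_0}(\nabla_e\varphi)^2\,G(e). \tag{5.3}
$$
Its positivity follows from (5.2) and the next bound, which is proved in Appendix A.

**Lemma 5.1.** *For every $d\ge2$ one has $\int_0^\infty q_t(0)^2\,dt<\frac1{4(d-1)}$.*

### 5.2 Low density

View $C$ as a function on unordered pairs, and let $\tilde g(y)=\operatorname{Cov}(\eta_0\eta_{\mathbf e},\eta_y)$. The only cubic term in $L(\eta_x\eta_y)$ is $-(\alpha-\beta)d_{e_0}(x)\eta_0\eta_{\mathbf e}\eta_y$, which occurs when $x\in e_0$ and $y\notin e_0$. Subtracting the equation for $\varrho(x)\varrho(y)$, we find for $\{x,y\}\ne e_0$ that
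$$
L_2^*C(\{x,y\})=j^2(\varphi(x)-\varphi(y))^2\,\mathbf 1_{x\sim y}+(\alpha-\beta)\big(d_{e_0}(x)\tilde g(y)+d_{e_0}(y)\tilde g(x)\big).
$$
For the pair $e_0$, only the other edges act. They contribute $j(1-1/d)$ to $\Delta\varrho(0)$ and the opposite amount to $\Delta\varrho(\mathbf e)$. Hence
$$
L_2^*C(e_0)=-j(1-1/d)(\varrho(\mathbf e)-\varrho(0))=-j^2(d-1)/d^2 .
$$

By Lemma 4.1, $C$ vanishes at infinity, so (5.2) justifies the formula $C(e_0)=-\sum_ZG(Z)L_2^*C(Z)$. Moreover $M=C(e_0)-j^2/(4d^2)$, and $G(\{x,y\})\lesssim\langle y\rangle^{2-2d}$ for $x\in e_0$. Therefore
$$
M=-\mu j^2+O\Big(\sum_{y\notin e_0}|\tilde g(y)|\,\langle y\rangle^{2-2d}\Big).
$$
By (2.7) and Theorem 1.2, $|\tilde g(y)|\lesssim\rho^3\wedge\langle y\rangle^{-d}$ for $y\notin e_0$. The error is thus $O(\rho^3\log(1/\rho))$. By (2.7) and (5.1), $j=\tilde\varepsilon\rho+O(\rho^2)$. We conclude that
$$
M=-\mu\tilde\varepsilon^2\rho^2+o(\rho^2).
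$$
Since $M'$ is Lipschitz,
$$
M'(\rho)=\frac{M(\rho+\delta\rho)-M(\rho)}{\delta\rho}+O(\delta\rho).
$$
Letting $\rho\to0$ and then $\delta\to0$ gives $M'=-2\mu\tilde\varepsilon^2\rho+o(\rho)$. Inserting both expansions into (5.1) proves (i).

### 5.3 Weak drive

Now let $\alpha=1+\varepsilon$ and $\beta=1$. In this subsection all constants are uniform in small $\varepsilon$. Put $\omega_S=\prod_{x\in S}(\eta_x-\rho)$, and let $p_s(S,S')$ be the kernel of symmetric exclusion with $|S|$ particles. By duality, $P_s^0\omega_S=\sum_{S'}p_s(S,S')\omega_{S'}$.

For $B$ disjoint from $e_0$ with $|B|=|S|-1$, set
$$
k_s(S,B)=p_s(S,B\cup\{\mathbf e\})-p_s(S,B\cup\{0\}),\qquad k(S,B)=\int_0^\infty k_s(S,B)\,ds .
$$
We claim that, for each $n$,
$$
\sup_{|S|=n}\int_0^\infty\sum_B|k_s(S,B)|\,ds<\infty . \tag{5.4}
$$
The configuration graph of $n$ labelled stirring particles has bounded degree and is roughly isometric to $\mathbb Z^{nd}$. It therefore satisfies volume doubling and the scale-invariant Poincaré inequality [CSC95]. On such a graph, Gaussian upper bounds hold and caloric functions are Hölder continuous [Del99]. Hence $|k_s(S,B)|\lesssim\langle s\rangle^{-nd/2-\theta}$ for some $\theta>0$.

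For large $s$, the sets $B$ having a point at distance more than $\sqrt s\log^2s$ from $S$ contribute a negligible amount. Summing over the other sets gives $O(\langle s\rangle^{-d/2-\theta/2})$, which proves (5.4).

Duhamel's formula for $\pi_\rho P_t(\omega_S)$ and dominated convergence now give, for $S\neq\emptyset$,
$$
\nu(\omega_S)=\varepsilon\sum_Bk(S,B)\,\nu\big([\chi+(1-\rho)\omega_0-\rho\,\omega_{\mathbf e}-\omega_0\omega_{\mathbf e}]\,\omega_B\big). \tag{5.5}
$$

From here on, errors are measured in the Lipschitz norm with respect to $\rho$. The graphical construction preserves order and $\varrho(0)+\varrho(\mathbf e)=2\rho$, so $j$ is $2|\varepsilon|$-Lipschitz. Then $\varrho(x)=\rho+j\varphi(x)$ is Lipschitz uniformly in $x$. By the same coupling, $\nu(\omega_S)=O(1)$ uniformly over sets of bounded size.

We apply (5.5) three times. First, $\nu(\omega_S)=O(\varepsilon)$ for $1\le|S|\le4$. Second, $\nu(\omega_S)=O(\varepsilon^2)$ for $|S|\in\{2,3\}$. Third, since $M=\nu(\omega_{e_0})$ and $\nu(\omega_y)=\varepsilon\chi\varphi(y)+O(\varepsilon^2)$,
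$$
M=\varepsilon^2\chi^2\sum_{y\notin e_0}k(e_0,\{y\})\varphi(y)+O(\varepsilon^3).
$$

To evaluate the sum, take $L_2$ and $G$ at $\alpha=\beta=1$, and let $\Phi(\{x,y\})=\varphi(x)\varphi(y)$. Then
$$
-L_2\Phi(\{x,y\})=d_{e_0}(x)\varphi(y)+d_{e_0}(y)\varphi(x)+(\varphi(x)-\varphi(y))^2\,\mathbf 1_{x\sim y}.
$$
Summing against $G$ yields
$$
-\frac1{4d^2}=\sum_{y\notin e_0}k(e_0,\{y\})\varphi(y)-\frac1d\,G(e_0)+\sum_e(\nabla_e\varphi)^2G(e).
$$
Comparison with (5.3) shows that the sum over $y$ equals $-\mu(1,1)$. So $M=-\mu(1,1)\varepsilon^2\chi^2+O(\varepsilon^3)$ in the Lipschitz norm, and (5.1) proves (ii). ∎

## Appendix A Proof of Lemma 5.1

Put $n=2d$ and $D=2n$. Let $u_n$ be the expected number of returns to the origin of the simple random walk on $\mathbb Z^n$. Write $\mathcal G_0$, $\mathcal G_1$ and $\mathcal G_{11}$ for the values of $\mathcal G$ at the origin, at a unit vector, and at a sum of two orthogonal unit vectors. The integral in the lemma equals $\mathcal G_0+2\mathcal G_1+\mathcal G_{11}$, and we must show that it is less than $1/(D-4)$.

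One has $D\mathcal G_0=1+u_n$ and $D\mathcal G_1=u_n$. Harmonicity at a unit vector gives $(D-2)\mathcal G_{11}\le D\mathcal G_1-\mathcal G_0$. It therefore suffices to prove that
$$
Du_n<\frac{D(5D-12)}{(D-4)(4D-7)} . \tag{A.1}
$$
We use the classical values $u_4\approx0.2395$ and $u_6\approx0.1170$, see [Mon56] and [Fin03, Sec. 5.9]. Only the bounds $u_4<0.28$ and $u_6<0.12$ are needed. The first of them is (A.1) for $n=4$.

For $n\ge6$, write $u_n=\sum_{k\ge1}\mathbb ES_n^{2k}$, where $S_n$ is the average of the cosines of $n$ independent uniform angles. Consider the operator that takes a function of six such cosines, extracts its odd part, and averages it over all ordered choices of six out of the $n$ variables. It maps $S_6$ to $S_n$, and its $L^\infty$ norm is at most $1$. Its $L^2$ norm is at most $(6/n)^{1/2}$, by Hoeffding's variance bound for U-statistics [Hoe48]. Riesz–Thorin interpolation gives $n\,\mathbb ES_n^{2k}\le6\,\mathbb ES_6^{2k}$.

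Since $\mathbb ES_n^2=1/D$ and $\mathbb ES_n^4=3(D-1)/D^3$, we obtain
$$
Du_n\le1+\frac3D+12\Big(u_6-\frac1{12}-\frac{33}{1728}\Big)<\frac54+\frac3D .
$$
The right side of (A.1) equals $\frac54+\frac{67D-140}{4(D-4)(4D-7)}$, which exceeds $\frac54+\frac3D$. ∎
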